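\documentclass[12pt,reqno]{article}
\usepackage[a4paper,width=170mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eval}{\mathrm{eval}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
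\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\bubble}{\vcenter{\hbox{\begin{tikzpicture}
  \draw[blue] (0,0.6)--(0,0.25) (0,-0.25)--(0,-0.6) (0,0) circle (0.25);
  \fill (0,0.25) circle (1.5pt) (0,-0.25) circle (1.5pt);
\end{tikzpicture}}}}

\begin{document}
\title{A Short Proof of the Axiomatic Characterization\\ of the Levin--Wen Wave Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Zhao showed that a family of wave functions on trivalent lattices in the sphere, subject to six axioms, consists of Levin--Wen ground states of a unitary fusion category. We give a short proof of their theorem. A comparison of first and third moments turns their topological connectedness axiom into one operator identity, valid for connected and disconnected lattices alike. Two lattices with four legs then determine the local inner product. The argument also fixes a normalization constant left free in the original proof, and it removes both symmetry assumptions from the accompanying rigidity theorem for Frobenius morphisms.
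\end{abstract}

\tableofcontents

\section{Introduction}

A topologically ordered phase has no local order parameter, so one tries to recognize it from the entanglement of its ground states. In two dimensions the basic examples are the string-net models of Levin and Wen \cite{LW05}, which attach a commuting-projector Hamiltonian to each unitary fusion category. On the sphere, the ground-state amplitude of a labelled graph is its value in the graphical calculus of the category.

It is natural to ask which properties of a wave function force it to arise in this way. String-net states are exact fixed points of entanglement renormalization \cite{KRV09}. Starting from a version of the entanglement bootstrap axioms \cite{SKK20}, Kim and Ranard \cite{KR24} reach a string-net state by a circuit of constant depth. In another direction, Liu \cite{Liu24} packages the wave functions on all lattices into one \emph{$\mathbb S^2$-functional}, from which a tensor category is reconstructed as in Jones's theory of planar algebras \cite{Jon21}. In that framework Liu and Zhao proved the following theorem \cite[Theorem 5.18]{LZ26}.

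\begin{thmalpha}[Theorem \ref{thm:main}]\label{thm:A}
Suppose that an $\mathbb S^2$-functional $Z$ satisfies
\begin{enumerate}
\item homeomorphism invariance (Definition \ref{def:HI});
\item superposed reflection positivity (Definition \ref{def:RP});
\item multiplicativity (Definition \ref{def:mult});
\item topological connectedness (Definition \ref{def:TC});
\item local non-degeneracy (Definition \ref{def:LND});
\item commutativity (Definition \ref{def:comm}).
\end{enumerate}
Then $\cC(Z)$ is a unitary fusion category. On each connected trivalent graph in $\mathbb S^2$, a tensor product of one-site unitaries carries the wave function of $Z$ to a nonzero ground state of the Levin--Wen model of $\cC(Z)$.
\end{thmalpha}

The main point is to show that the given inner product at a site equals the trace inner product on $\Hom(ab,c)$ divided by $\sqrt{d_ad_bd_c}$. The proof in \cite{LZ26}, which is the only earlier one we know, has two long steps. The first uses polar decompositions, Schur complements and operator monotonicity to show that a connected lattice spans the space of boundary states. The second moves the one-site operator to the doubled category $\cC\boxtimes\cC^{\mathrm{op}}$, establishes a Frobenius identity and two symmetries for it, and identifies it by a rigidity theorem that compares the three channels of a tetrahedron.

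We replace both steps. Each lattice $\cM$ with $m$ legs defines a positive operator $D_\cM$ on the boundary states. The two halves of topological connectedness prescribe a first and a third moment, and convexity then shows that all the $D_\cM$ are restrictions of one operator $D_m$. This includes the disconnected lattices, which \cite{LZ26} uses only to prove spanning. Now let $u\in\Hom(ab,c)$ be an eigenvector of $D_3$ with eigenvalue $t$. A tree with four legs and a pair of parallel bubbles give, respectively,
\[
D_4(u^*u)=\frac{t^2}{d_c}\,u^*u,\qquad D_4(\Id_{ab})=d_ad_b\,\Id_{ab}.
\]
These two eigenvectors are not orthogonal, so $t=\sqrt{d_ad_bd_c}$.

No rigidity theorem is needed for this argument. However, testing on $\Id_{ab}$ also proves the rigidity theorem \cite[Theorem 5.15]{LZ26} in a few lines, without its assumptions of invariance under rotation and modular conjugation.

\begin{thmalpha}\label{thm:B}
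Let $\cC$ be a unitary fusion category and $\gamma=\bigoplus_{a\in\Irr(\cC)}a\boxtimes a^{\mathrm{op}}$. If $\mathbb T\in\Hom(\gamma^2,\gamma)$ is strictly $\mathcal F$-positive and $\mathbb T^*\mathbb T=(\mathbb T\otimes\Id_\gamma)(\Id_\gamma\otimes\mathbb T^*)$, then for some $\lambda>0$
\[
\mathbb T=\lambda\sum_{a,b,c\in\Irr(\cC)}\sqrt{d_ad_bd_c}\,\sum_u u\boxtimes u^*,
\]
where $u$ runs over an orthonormal basis of $\Hom(ab,c)$ for the trace inner product.
\end{thmalpha}

Several ingredients come from \cite{LZ26}: the operators $D_\cM$, the plan of determining $D_3$, the arguments for Corollary \ref{cor:fusion} and Lemma \ref{lem:labels}, the eigenvector $u^*u$, and the device of comparing non-orthogonal eigenvectors. We prove all that we need of them. What is new is the moment argument and the use of $\Id_{ab}$ as the second eigenvector. We quote only two standard facts: the terms of the Levin--Wen Hamiltonian are commuting projections, and a positive planar algebra has a $C^*$-tensor category of projections.

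Sections \ref{sec:LW}--\ref{sec:axioms} recall the model, the functionals and the axioms. Both theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:discussion} comments on the argument. Appendix \ref{app} recalls the construction of $\cC(Z)$.

\section{The Levin--Wen String-net Model}\label{sec:LW}

Let $\cC$ be a unitary fusion category with its canonical spherical trace $\tr$. Put $d_a=\tr(\Id_a)$ and $\mu^2=\sum_{a\in\Irr(\cC)}d_a^2$. Unless we say otherwise, morphism spaces carry the trace inner product $\ip gf=\tr(g^*f)$. We write $\dagger$ for the adjoint of a map between inner product spaces, and we read diagrams downwards.

\subsection{The Hamiltonian}

Let $\Gamma\subset\mathbb S^2$ be a connected trivalent graph; loops and multiple edges are allowed. Each vertex carries the orthogonal direct sum
\begin{equation}\label{eq:LWip}
\cH^{\mathrm{LW}}=\bigoplus_{a,b,c\in\Irr(\cC)}\Hom(\one,abc),\qquad
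\ip gf_{\mathrm{LW}}=\frac{\tr(g^*f)}{\sqrt{d_ad_bd_c}},
\end{equation}
where $a,b,c$ label the three half-edges in cyclic order. The projection $Q_e$ requires the two halves of the edge $e$ to carry dual labels. Such halves are joined by the duality pairing. For a self-dual label $b$, the pairing is specified by a fixed direction of $e$ and a fixed unitary $b\to\bar b$.

For a plaquette $p$ and a simple object $j$, the operator $B_p^j$ is zero unless the labels match along the boundary of $p$. If they match, it draws a $j$-loop inside $p$ and fuses it into each boundary edge by the relation
\begin{equation}\label{eq:fusion}
\Id_{sj}=\sum_{r\in\Irr(\cC)}\sum_u d_r\,u^*u,
\end{equation}
where $s$ is the label of the edge and $u$ runs over an orthonormal basis of $\Hom(sj,r)$. It then contracts the triangle formed at each corner of $p$ to a vertex. Set
\[
B_p=\mu^{-2}\sum_jd_jB^j_p,\qquad H=\sum_e(1-Q_e)+\sum_p(1-B_p).
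\]
The $Q_e$ and $B_p$ are commuting orthogonal projections for the inner product \eqref{eq:LWip}; see \cite{LW05,Kir11,GHK24}.

\subsection{The ground state}

Let $\eval$ be the linear functional on $\bigotimes_v\cH^{\mathrm{LW}}$ that sends a labelled graph to its value in $\End(\one)=\mathbb C$ if all labels match, and to zero otherwise. Define $\Psi_\Gamma$ by $\ip{\Psi_\Gamma}{\varphi}_{\mathrm{LW}}=\eval(\varphi)$. The next lemma is well known \cite{LW05,Kir11}.

\begin{lemma}\label{lem:ground}
The vector $\Psi_\Gamma$ is a nonzero ground state of $H$.
\end{lemma}

\begin{proof}
By definition $\eval\circ Q_e=\eval$. Neither \eqref{eq:fusion} nor the contraction of a triangle changes the value of a graph. So $\eval(B_p^j\varphi)$ is the value of $\varphi$ with a $j$-loop added in the empty disk $p$, which is $d_j\eval(\varphi)$; if $\varphi$ has a mismatched edge, both sides vanish. Hence $\eval\circ B_p=\eval$. Taking adjoints gives $H\Psi_\Gamma=0$, and $H\ge0$. Finally $\Psi_\Gamma\neq0$, because the graph labelled by $\one$ and $\Id_\one$ throughout has value $1$.
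\end{proof}

\section{\texorpdfstring{$\mathbb S^2$}{S2}-functionals}\label{sec:functional}

We recall the setting of \cite{Liu24,LZ26}, in which the stratifications are embedded graphs. Fix a finite-dimensional Hilbert space $\cH$ with a unitary action of $\mathbb Z/3$.

A \emph{diagram} $\cM$ is a finite trivalent graph embedded in the sphere, or in the disk with $m\geq 0$ legs ending at $m$ fixed boundary points. It may be empty or disconnected, and it may have strands without vertices. Its space of labellings is $\cH_\cM=\bigotimes_v\cH$, with one factor for each vertex. Each vertex has a chart that numbers its half-edges, and a rotation of the chart is compensated by the action of $\mathbb Z/3$ on the label.

The reflection $\theta$ exchanges the two hemispheres. It acts on labels vertex by vertex, involutively and compatibly with changes of chart, through anti-unitaries $\hat\theta\colon\cH_\cM\to\cH_{\theta\cM}$. Two diagrams $\cM,\cN$ in the disk with the same number of legs glue to a diagram $\theta\cN\cup\cM$ in the sphere.

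For $\cM$ in the disk, $F_\cM$ is the sum of the numbers of interior plaquettes of its components, that is, its first Betti number. This number is additive under disjoint union and under joining two diagrams by one edge.

\begin{definition}
An \emph{$\mathbb S^2$-functional} is a nonzero linear functional $Z$ on $\bigoplus_\Gamma\cH_\Gamma$, where $\Gamma$ runs over the diagrams in the sphere. Its \emph{wave function} on $\Gamma$ is the vector $\tilde\Psi_\Gamma\in\cH_\Gamma$ with $\ip{\tilde\Psi_\Gamma}{\psi}=Z(\psi)$ for all $\psi\in\cH_\Gamma$.
\end{definition}

For $\Gamma=\theta\cN\cup\cM$, let $\tilde\rho(\theta\cN\cup\cM)$ be the partial trace of $\kb{\tilde\Psi_\Gamma}{\tilde\Psi_\Gamma}$ over $\cH_{\theta\cN}$. It is an operator on $\cH_\cM$. The following diagrams will be used:
\[
\cY=\vcenter{\hbox{\begin{tikzpicture}
  \draw[blue] (-0.4,0.6)--(0,0)--(0.4,0.6) (0,0)--(0,-0.6);
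  \fill (0,0) circle (1.5pt);
\end{tikzpicture}}}\,,\qquad
\cB=\bubble\,,\qquad
\cI=\vcenter{\hbox{\begin{tikzpicture}
  \draw[blue] (-0.4,0.6)--(0,0.25)--(0.4,0.6) (0,0.25)--(0,-0.25)
              (-0.4,-0.6)--(0,-0.25)--(0.4,-0.6);
  \fill (0,0.25) circle (1.5pt) (0,-0.25) circle (1.5pt);
\end{tikzpicture}}}\,,\qquad
\cB\sqcup\cB=\bubble\;\;\bubble\,.
\]

\section{The Axioms}\label{sec:axioms}

\subsection{Axioms on the functional}

\begin{definition}[Homeomorphism invariance]\label{def:HI}
The value of $Z$ on a labelled diagram is unchanged by orientation-preserving homeomorphisms of $\mathbb S^2$.
\end{definition}

\begin{definition}[Superposed reflection positivity]\label{def:RP}
For each $m\ge0$, the form $(\eta,\xi)\mapsto Z(\hat\theta(\eta)\otimes\xi)$ is positive semidefinite on $\bigoplus_\cM\cH_\cM$, where $\cM$ runs over the diagrams in the disk with $m$ legs.
\end{definition}

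\begin{definition}[Multiplicativity]\label{def:mult}
If a circle disjoint from a labelled diagram separates it into two parts $\xi$ and $\eta$, then its value under $Z$ is $Z(\xi)Z(\eta)$.
\end{definition}

Let $V_m$ be the inner product space obtained by dividing out the null vectors of the form in Definition \ref{def:RP}, and write $[\xi]$ for the class of $\xi$. The three axioms give $V_0=\mathbb C$, with the empty diagram as unit vector.

If all $V_m$ are finite-dimensional, they define a rigid $C^*$-tensor category $\cC(Z)$ with simple unit (Appendix \ref{app}). A strand is a self-dual object $A$, every simple object is a summand of some $A^m$, and
\[
\Hom(A^m,A^n)=V_{m+n},\qquad \ip yx=\tr(y^*x).
\]
Composition, tensor product and adjoint are stacking, juxtaposition and reflection. The value of a closed labelled diagram in $\cC(Z)$ is its value under $Z$.

\subsection{Axioms on the wave functions}

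\begin{definition}[Topological connectedness]\label{def:TC}
There is $\tau>0$ such that, for all admissible diagrams $\cM,\cN$ in the disk with the same number of legs and with $\cN$ connected,
\begin{align}
\tilde\rho(\theta\cN\cup\cM)&=\tau^{F_\cN-F_\cM}\,\tilde\rho(\theta\cM\cup\cM),\tag{TC1}\label{TC1}\\
\tilde\rho(\theta\cM\cup\cN)&=\tau^{F_\cM-F_\cN}\,\Pi\,\tilde\rho(\theta\cN\cup\cN)\,\Pi.\tag{TC2}\label{TC2}
\end{align}
Here $\Pi$ is the range projection of $\tilde\rho(\theta\cM\cup\cN)$.
\end{definition}

\begin{remark}
In \cite{LZ26} every diagram is admissible. We allow any class of admissible diagrams whose labellings span the spaces $V_m$ and which contains the diagrams having a vertex in each component. The original axiom is a special case. The reason for this freedom is the strand without vertices, whose space of labellings is $\mathbb C$. If it is admissible, Theorem \ref{thm:D} forces $\dim V_2=1$, so it has to be left out for models with more than one string type.
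\end{remark}

\begin{definition}[Local non-degeneracy]\label{def:LND}
The operator $\tilde\rho(\theta\cY\cup\cY)$ is strictly positive.
\end{definition}

\begin{definition}[Commutativity]\label{def:comm}
When three labelled diagrams with two legs each are joined in a ring, exchanging two of them does not change the value of $Z$. In $\cC(Z)$ this reads $\tr(xyz)=\tr(yxz)$ for $x,y,z\in\End(A)$.
\end{definition}

\section{Proof of the Characterization}\label{sec:proof}

In Sections \ref{sec:TC} and \ref{sec:unique}, $Z$ satisfies the six axioms and all diagrams in the disk are admissible.

\subsection{What topological connectedness implies}\label{sec:TC}

For a diagram $\cM$ with $m$ legs, define
\[
q_\cM\colon\cH_\cM\to V_m,\quad q_\cM\psi=\tau^{-F_\cM/2}[\psi],\qquad
D_\cM=q_\cM q_\cM^\dagger=\sum_k\kb{q_\cM e_k}{q_\cM e_k},
\]
where $\{e_k\}$ is any orthonormal basis of $\cH_\cM$. The operator $D_\cM$ is positive, has finite rank, and has the same range as $q_\cM$.

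Since $\hat\theta$ is anti-unitary, we may compute the partial trace in the basis $\{\hat\theta f_k\}$, where $\{f_k\}$ is an orthonormal basis of $\cH_\cN$. This gives
$\ip{\varphi}{\tilde\rho(\theta\cN\cup\cM)\psi}=\sum_k\ip{[\varphi]}{[f_k]}\ip{[f_k]}{[\psi]}$, that is,
\begin{equation}\label{eq:rho}
\tilde\rho(\theta\cN\cup\cM)=\tau^{F_\cM+F_\cN}\,q_\cM^\dagger D_\cN q_\cM .
\end{equation}
The powers of $\tau$ in \eqref{TC1} and \eqref{TC2} therefore cancel, leaving
\begin{equation}\label{eq:TC}
q_\cM^\dagger D_\cN q_\cM=q_\cM^\dagger D_\cM q_\cM,\qquad
q_\cN^\dagger D_\cM q_\cN=\Pi\,q_\cN^\dagger D_\cN q_\cN\,\Pi .
\end{equation}
Here $\Pi$ projects onto the range of $(q_\cN^\dagger q_\cM)(q_\cN^\dagger q_\cM)^\dagger$, which is $q_\cN^\dagger(\ran q_\cM)$.

\begin{theorem}\label{thm:D}
Each $V_m$ is finite-dimensional and carries a strictly positive operator $D_m$ such that
\[
D_m=D_\cM\quad\text{on }\ran q_\cM
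\]
for every diagram $\cM$ with $m$ legs. If $\cM$ is connected, then $q_\cM$ is onto and $D_\cM=D_m$.
\end{theorem}

\begin{proof}
Fix a connected $\cN$ with $m$ legs, for instance a theta graph, a tadpole, $\cB$ or a tree, and put $D=D_\cN$. Let $\cM$ be arbitrary, and let $v\in\ran q_\cM$ be a unit vector with $D_\cM v=tv$ and $t>0$. Such vectors span $\ran q_\cM$.

The first identity in \eqref{eq:TC} gives $q_\cM^\dagger Dv=t\,q_\cM^\dagger v$, and hence
\[
\ip v{Dv}=t,\qquad D_\cM Dv=t^2v .
\]
The vector $\xi=q_\cN^\dagger v$ satisfies $\Pi\xi=\xi$ and $q_\cN\xi=Dv$. Taking the expectation of the second identity in $\xi$, we get
\[
\ip v{D^3v}=\ip{Dv}{D_\cM Dv}=t^3 .
\]
Put $w=(D-t)v$. Since $D\geq0$,
\[
2t\|w\|^2\le\ip w{(D+2t)w}=\ip v{(D^3-3t^2D+2t^3)v}=0 .
\]
So $Dv=tv$. Thus $D=D_\cM$ on $\ran q_\cM$, and $\ran q_\cM\subseteq\ran D=\ran q_\cN$.

The ranges of the $q_\cM$ span $V_m$. Therefore $q_\cN$ is onto, $V_m$ is finite-dimensional, and $D_m:=D$ is strictly positive. As $\cN$ was an arbitrary connected diagram, the last assertion follows too.
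\end{proof}

The category $\cC=\cC(Z)$ is now defined.

\begin{corollary}\label{cor:fusion}
$\cC$ is a unitary fusion category, and $A\cong\bigoplus_{a\in\Irr(\cC)}a$.
\end{corollary}

\begin{proof}
Take a connected diagram with $m\geq0$ inputs, one output and at least one vertex, and stack it on its mirror image. The result is connected, so its labellings span $\End(A^m)$. Hence $\Id_{A^m}$ is a sum of morphisms that factor through $A$, and every simple summand of $A^m$ occurs in $A$. Since $\End(A)$ is finite-dimensional, $\Irr(\cC)$ is finite. Commutativity and the faithfulness of the trace show that $\End(A)$ is abelian, so each simple object occurs once.
\end{proof}

We identify each simple object $a$ with its minimal projection $p_a\in\End(A)$. The $p_a$ form an orthogonal basis of $V_2$ with $\|p_a\|^2=d_a$, and $V_3=\Hom(A^2,A)=\bigoplus_{a,b,c}\Hom(ab,c)$.

\begin{lemma}\label{lem:labels}
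We have $D_2=\sum_a\kb{p_a}{p_a}$, and $D_3$ preserves each summand $\Hom(ab,c)$.
\end{lemma}

\begin{proof}
For an orthonormal basis $\{e_k\}$ of $\cH_\cB$, write $q_\cB e_k=\sum_a\beta_{ka}p_a$ and $\kappa_{ab}=\sum_k\beta_{ka}\overline{\beta_{kb}}$. Then $D_2=\sum_{a,b}\kappa_{ab}\kb{p_a}{p_b}$, so the matrix $\kappa$ is positive definite.

Let $m\in\{2,3\}$ and choose one of the $m$ legs. Let $L_a$ be the orthogonal projection of $V_m$ that attaches $p_a$ to this leg. Attaching $\cB$ to this leg of a connected diagram $\cN$ gives a connected diagram $\cN'$, with $q_{\cN'}(e_k\otimes\psi)=\sum_a\beta_{ka}L_aq_\cN\psi$. So $D_{\cN}=D_{\cN'}$ reads $D_m=\sum_{a,b}\kappa_{ab}L_aD_mL_b$, whence
\begin{equation}\label{eq:schur}
L_aD_mL_b=\kappa_{ab}\,L_aD_mL_b .
\end{equation}
For $m=2$ and the output leg, this says $\kappa_{ab}=\kappa_{ab}^2$. A positive definite matrix of zeros and ones is the identity, as its principal minors of orders one and two show. Now \eqref{eq:schur} with $m=3$ says that $D_3$ commutes with the $L_a$ of each leg.
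\end{proof}

\subsection{Uniqueness of the wave function}\label{sec:unique}

The next lemma holds in any unitary fusion category, with $A=\bigoplus_aa$.

\begin{lemma}\label{lem:eigen}
Let $\{u_i\}$ be an orthonormal basis of $\Hom(A^2,A)$, each of whose members lies in a single summand $\Hom(ab,c)$, and let $t_i>0$. Define an operator on $\End(A^2)$ by
\begin{equation}\label{eq:E}
E=\sum_{i,j}t_it_j\,\kb{u_j^*u_i}{u_j^*u_i}.
\end{equation}
If $p_a\otimes p_b$ is an eigenvector of $E$ with eigenvalue $\varepsilon$, then $t_k^2=\varepsilon d_c$ for every $u_k\in\Hom(ab,c)$.
\end{lemma}

\begin{proof}
The product $u_ju_k^*$ is a morphism between simple objects and has trace $\delta_{jk}$, so
\begin{equation}\label{eq:bigon}
u_ju_k^*=\delta_{jk}\,p_c/d_c .
\end{equation}
Hence $\ip{u_j^*u_i}{u_k^*u_k}=\tr(u_i^*u_ju_k^*u_k)=\delta_{ik}\delta_{jk}/d_c$. So $u_k^*u_k$ is an eigenvector of $E$ with eigenvalue $t_k^2/d_c$. Its inner product with $p_a\otimes p_b$ is $\tr(u_k^*u_k)=1$. Since $E$ is self-adjoint, the two eigenvalues agree.
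\end{proof}

Put $q=q_\cY\colon\cH\to V_3$. This map is onto by Theorem \ref{thm:D}. It is injective by local non-degeneracy, because $\tilde\rho(\theta\cY\cup\cY)=(q^\dagger q)^2$ by \eqref{eq:rho}.

\begin{proposition}\label{prop:D3}
The operator $D_3=qq^\dagger$ acts on $\Hom(ab,c)$ as the scalar $\sqrt{d_ad_bd_c}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:labels}, $D_3$ has an orthonormal eigenbasis $\{u_i\}$ as in Lemma \ref{lem:eigen}. Let $t_i>0$ be the eigenvalues. The vectors $e_i=t_i^{-1/2}q^\dagger u_i$ form an orthonormal basis of $\cH$, and $qe_i=\sqrt{t_i}\,u_i$. We apply Theorem \ref{thm:D} to two diagrams with four legs.

The connected diagram $\cI$ is $\cY$ stacked on its mirror image, and $q_\cI$ sends the orthonormal basis $\{\hat\theta e_j\otimes e_i\}$ to $\{\sqrt{t_it_j}\,u_j^*u_i\}$. So $D_4=D_\cI$ is the operator $E$ of \eqref{eq:E}.

For the disconnected diagram we have $q_{\cB\sqcup\cB}(\varphi\otimes\psi)=q_\cB\varphi\otimes q_\cB\psi$, so its range contains $p_a\otimes p_b$. The trace is multiplicative on tensor products. Hence, by Lemma \ref{lem:labels},
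\[
D_4(p_a\otimes p_b)=D_{\cB\sqcup\cB}(p_a\otimes p_b)=D_2p_a\otimes D_2p_b=d_ad_b\;p_a\otimes p_b .
\]
Lemma \ref{lem:eigen} gives $t_k^2=d_ad_bd_c$ for all $u_k\in\Hom(ab,c)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $Z$ satisfy the six axioms. Then $\cC(Z)$ is a unitary fusion category, and for every connected trivalent graph $\Gamma\subset\mathbb S^2$ there are unitaries $U_v\colon\cH\to\cH^{\mathrm{LW}}$ such that
\[
\Bigl(\bigotimes_vU_v\Bigr)\tilde\Psi_\Gamma=\Psi_\Gamma .
\]
In particular, this vector is a nonzero ground state of the Levin--Wen model of $\cC(Z)$.
\end{theorem}

\begin{proof}
The first assertion is Corollary \ref{cor:fusion}. Bending legs identifies $V_3$ with $\Hom(\one,A^3)=\cH^{\mathrm{LW}}$ as a vector space. It preserves the trace inner product and takes $\Hom(ab,c)$ to $\Hom(\one,c\bar b\bar a)$. By Proposition \ref{prop:D3}, the inner product \eqref{eq:LWip} is $\ip x{D_3^{-1}y}$. Since $q$ is bijective, $q^\dagger D_3^{-1}q=q^\dagger(qq^\dagger)^{-1}q=1$. So $q\colon\cH\to\cH^{\mathrm{LW}}$ is unitary.

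By the construction of $\cC(Z)$, the number $Z(\bigotimes_v\psi_v)$ is the value of $\Gamma$ with edges labelled by $A$ and vertices labelled by $q\psi_v$. Expand $\Id_A=\sum_ap_a$ on every edge. The two halves of an edge labelled $a$ are then joined by a vector of squared norm $d_a$ in the one-dimensional space $\Hom(\bar aa,\one)$. The pairing of Section \ref{sec:LW} is also such a vector, so the two differ by a phase that depends only on the edge and its label. Assign this phase to one end of the edge, and let $U_v$ be $q$ followed by the diagonal unitary formed from the phases assigned to $v$.

With $U=\bigotimes_vU_v$ we have $Z=\eval\circ U$ on $\cH_\Gamma$. Since $U$ is unitary, this says $U\tilde\Psi_\Gamma=\Psi_\Gamma$. Lemma \ref{lem:ground} completes the proof.
\end{proof}

A circle without vertices has no sites, and its wave function is the nonzero number $\tr(\Id_A)$, so there is nothing to prove for it.

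\begin{remark}
In \cite{LZ26} the one-site operator is found to be $\lambda\sqrt{d_ad_bd_c}$ with $\lambda=\sqrt\tau/\mu$. Proposition \ref{prop:D3} shows that $\lambda=1$, so the axioms force $\tau=\mu^2$. Directly, $F_\cB=1$ gives $\tau D_2=\sum_{i,j}t_it_j\kb{u_iu_j^*}{u_iu_j^*}$. By \eqref{eq:bigon} and Lemma \ref{lem:labels}, the coefficient of $\kb{p_\one}{p_\one}$ on the two sides is $\tau=\sum_ad_ad_{\bar a}$.
\end{remark}

\subsection{Rigidity of Frobenius morphisms}

This subsection is not needed for Theorem \ref{thm:A}. Let $\cC$ be any unitary fusion category and $A=\bigoplus_aa$. As in \cite{LZ26}, identify a morphism $x\boxtimes y^*$ of $\cC\boxtimes\cC^{\mathrm{op}}$ with the operator $\kb xy$. A morphism $\mathbb T\in\Hom(\gamma^2,\gamma)$ then corresponds to one operator on each $\Hom(ab,c)$. It is called \emph{strictly $\mathcal F$-positive} if these operators are strictly positive.

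\begin{proof}[Proof of Theorem \ref{thm:B}]
Diagonalizing, write $\mathbb T=\sum_it_i\,u_i\boxtimes u_i^*$ with $u_i,t_i$ as in Lemma \ref{lem:eigen}. The Frobenius identity says that the operator \eqref{eq:E} also equals
\[
E=\sum_{i,j}t_it_j\,\kb{h_{ij}}{h_{ij}},\qquad h_{ij}=(u_i\otimes\Id_A)(\Id_A\otimes u_j^*).
\]
Let $r_a$ and $\ell_a$ be the values of $t_i$ on the one-dimensional spaces $\Hom(a\one,a)$ and $\Hom(\one a,a)$, and put $\lambda=r_\one=\ell_\one$.

The number $\ip{p_a\otimes p_b}{h_{ij}}$ is the value of two loops, labelled $a$ and $b$, joined by a single edge. It vanishes unless the simple label of that edge is $\one$. So only the pair with $u_i\in\Hom(a\one,a)$ and $u_j\in\Hom(\one b,b)$ contributes. For this pair, $h_{ij}$ is a unit vector proportional to $p_a\otimes p_b$. Hence $p_a\otimes p_b$ is an eigenvector of $E$ with eigenvalue $r_a\ell_b$, and Lemma \ref{lem:eigen} gives
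\[
t_k^2=r_a\ell_bd_c\qquad\text{for }u_k\in\Hom(ab,c).
\]
The case $b=\one$ reads $r_a^2=r_a\lambda d_a$, so $r_a=\lambda d_a$. Likewise $\ell_b=\lambda d_b$. Therefore $t_k=\lambda\sqrt{d_ad_bd_c}$.
\end{proof}

\section{Discussion}\label{sec:discussion}

Theorem \ref{thm:D} can be restated as follows: for every admissible diagram $\cM$, the map $D_m^{-1/2}q_\cM$ is a partial isometry. For string-net models this corresponds to the known fact that evaluation in a disk is, up to a scalar, a partial isometry onto the skein module \cite[Theorem 2.9]{GHK24}. That fact is relevant to the converse direction treated in \cite{LZ26}, which verifies the axioms for string-net states. It is not needed for Theorem \ref{thm:A}, where Lemma \ref{lem:ground} suffices.

The disconnected diagram also explains why no constant remains. Multiply $Z$ by $s^n$ on diagrams with $n$ vertices, where $s>0$, and replace $\tau$ by $s^4\tau$. This preserves \eqref{TC1} and \eqref{TC2} for pairs of connected diagrams, so those diagrams determine $D_3$ only up to scale, as in Theorem \ref{thm:B}. The comparison of $\cI$ with $\cB\sqcup\cB$ forces $s=1$.

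\appendix
\section{Reconstruction of the category}\label{app}

This construction is the one used in \cite{Liu24,LZ26}. A \emph{factor planar algebra} \cite[Definition 2.4]{BHP12} is a sequence of finite-dimensional spaces $P_m$ with an action of unshaded planar tangles and a conjugate-linear involution compatible with reflection. One requires that $P_0=\mathbb C$ via the empty diagram, that the left and right closures agree and so define a trace $\tr$, and that $\tr(y^*x)$ is positive definite.

We use the following standard result \cite[Section 2]{BHP12}; see also \cite{MPS10}. The formal direct sums of projections in a factor planar algebra form a spherical rigid $C^*$-tensor category with simple unit. Its morphism spaces are $\Hom(p,p')=p'P_{m+n}p$ for projections $p\in P_{2m}$ and $p'\in P_{2n}$, and its composition, tensor product, duality and trace are given by the corresponding tangles.

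We check that the spaces $V_m$ of Section \ref{sec:proof} form a factor planar algebra.
\begin{itemize}
\item Filling the holes of a tangle with labelled diagrams produces a labelled diagram. Suppose one input is null, and pair the result with any labelled diagram. By homeomorphism invariance we may regard the boundary of that hole as the equator, so the pairing vanishes. Thus tangles act on the $V_m$.
\item Homeomorphism invariance gives isotopy invariance and sphericality. It also gives $\tr(xx^*)=\tr(x^*x)$, so reflection preserves null vectors and defines the involution.
\item Multiplicativity and $Z\ne0$ give $Z(\emptyset)=1$ and $[\xi]=Z(\xi)[\emptyset]$ for every $\xi$ without legs. So $V_0=\mathbb C$, and $\tr(y^*x)$ is the inner product of $V_m$, which is positive definite.
\item The $V_m$ are finite-dimensional by Theorem \ref{thm:D}. The strand is not null, since the labellings of the theta graph span $V_0$.
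\end{itemize}
The category of projections of this planar algebra is $\cC(Z)$, and $A$ is the projection given by a single strand.

\end{document}
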